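\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{runningexample}{Running Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scf}{\mathrm{scf}}
\newcommand{\Down}{\mathrm{Dn}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathbf{reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uA}{\underline{A}}

\title{Words ending in a fixed letter and\\ the Hopf algebras of direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aliniaeifard and Thiem determined when certain functors on the direct powers of a finite group make their superclass functions into a Hopf algebra. This paper gives a short proof of their theorem. After one letter is appended to every tensor, the product is concatenation and the coproduct acts letter by letter, by operators that fix the appended letter. The Hopf axioms follow at once. The same description yields the isomorphism with $\NSym$, the antipode and the character group, with no sign-reversing involutions.
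\end{abstract}

\section{Introduction}

Towers of groups are a rich source of combinatorial Hopf algebras in the sense of \cite{ABS}, particularly once class functions are replaced by the superclass functions of Diaconis and Isaacs \cite{DI}. The unipotent upper triangular groups, for instance, give the symmetric functions in noncommuting variables \cite{Aim}. In \cite{AT}, Aliniaeifard and Thiem study the tower of direct powers of one finite group $G$; Jung and Oh \cite{JO} later used powers of a cyclic group to realize the quasi-symmetric functions.

The paper \cite{AT} equips
\[
\cH=\CC\oplus\bigoplus_{n\geq 1}\scf(G^{n-1})
\]
with a product depending on $\iota\in\scf(G)$ and a coproduct depending on $\tau,\alpha,\beta\in\scf(G)$. Its central result, Theorem 3.8, says that the two are compatible term by term exactly when
\[
\tau=\iota\qquad\text{and}\qquad\langle\iota,\alpha\rangle=\langle\iota,\beta\rangle=1.
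\]
(We use the numbering of the 2021 arXiv version.) Compatibility and coassociativity are verified there through tables of cases, which track three binary sequences attached to a set composition. The antipode and the inverse of a character each need a further argument by sign-reversing bijections. We know of no later proofs of these results.

Here we append the letter $\iota$ to each tensor. This puts $\cH$ inside a tensor algebra, and the last element of a block no longer needs special treatment. The coproduct then changes each letter by an operator that depends only on its own block and the block of the next letter. Every such operator fixes $\iota$, so the two factors of a product cannot affect each other. From this observation we obtain
\begin{description}
\item[Section \ref{Compatibility}.] The compatibility theorem \cite[Theorem 3.8]{AT} in both directions, together with coassociativity,
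\item[Section \ref{Classification}.] The isomorphism with $\NSym$ when $\dim\scf(G)=2$, and the isomorphism types in higher dimensions, which corrects \cite[Corollary 4.3(a)]{AT},
\item[Section \ref{Antipode}.] The antipode formula \cite[Theorem 5.6]{AT}, from one telescoping sum,
\item[Section \ref{Characters}.] The formulas for products and inverses of characters \cite[Theorem 5.2]{AT}.
\end{description}

Several ingredients are borrowed. Factoring a tensor at its $\iota$'s is the freeness argument of \cite[Proposition 3.10]{AT}, and the two-dimensional case of our coproduct formula for generators is in \cite[Lemma 4.4]{AT}. Encoding compositions by words that end in a distinguished letter is familiar from multiple zeta values \cite{Ho}. Our proof of coassociativity follows the pattern of the Tits product, as used in \cite{AM}. No result of \cite{AT} is assumed.

Section \ref{Preliminaries} recalls the construction, and Section \ref{Hopf} proves the main theorem. Section \ref{Types} treats isomorphism types; for completeness it includes a proof of the remaining theorem of \cite{AT}, on free cocommutative Hopf algebras. Section \ref{CHA} treats the antipode and characters.

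\section{Preliminaries}\label{Preliminaries}

We first translate the functors of \cite{AT} into operations on tensors, and then list the standard facts that we need.

\subsection{Superclass functions}

Fix a supercharacter theory of a finite group $G$, and let $V=\scf(G)$ be the space of functions that are constant on its superclasses. Then $\cH_0=\CC 1$, and for $n\geq 1$,
\[
\cH_n=\scf(G^{n-1})=V^{\otimes(n-1)}.
\]
Write $[v_1,\ldots,v_{n-1}]$ for a simple tensor in $\cH_n$. In particular, $[\,]$ spans $\cH_1$.

Fix $\iota,\tau,\alpha,\beta\in V$. Deflation from $G$ to the trivial group is averaging, so multiplying by $\alpha$ or $\beta$ and then deflating gives the linear functionals
\[
a(v)=\frac{1}{|G|}\sum_{g\in G}v(g)\alpha(g)\qquad\text{and}\qquad b(v)=\frac{1}{|G|}\sum_{g\in G}v(g)\beta(g).
\]
These are written $\langle v,\alpha\rangle$ and $\langle v,\beta\rangle$ in \cite{AT}. (To read these brackets as Hermitian, conjugate $\alpha$ and $\beta$ above; the proofs apply to any two functionals.) Evaluating on indicator functions of superclasses shows that $a=b$ if and only if $\alpha=\beta$.

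\subsection{Product and coproduct}

The product has unit $1$. In positive degrees it inflates along $G^{m-1}\times G^{n-1}\leftarrow G^{m+n-1}$ and multiplies the new coordinate by $\iota$, so
\begin{equation}\label{Product}
[u_1,\ldots,u_{m-1}]\cdot[v_1,\ldots,v_{n-1}]=[u_1,\ldots,u_{m-1},\iota,v_1,\ldots,v_{n-1}].
\end{equation}

A \emph{decomposition} of $\{1,\ldots,n\}$ is a sequence $\uA=(A_1,\ldots,A_k)$ of disjoint, possibly empty blocks with union $\{1,\ldots,n\}$. Write $c(j)=i$ if $j\in A_i$. The map
\[
\Down_{\uA}:\cH_n\longrightarrow\cH_{|A_1|}\otimes\cdots\otimes\cH_{|A_k|}
\]
acts on $[v_1,\ldots,v_{n-1}]$ in three steps.
\begin{description}
\item[Deflate.] For each $j<n$ with $c(j)\neq c(j+1)$, remove $v_j$ from coordinate $j$. Multiply the result by $a(v_j)$ if $c(j)<c(j+1)$, and by $b(v_j)$ if $c(j)>c(j+1)$.
\item[Inflate.] If such a $j$ is not the largest element of its block, put $\tau$ in coordinate $j$.
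\item[Sort.] The $i$th tensor factor lists, in order, the entries in the coordinates $A_i-\{\max A_i\}$. It is $1$ if $A_i$ is empty.
\end{description}
This is the map $\Down_{\uA}^{(\{1,\ldots,n\})}[\tau,\alpha,\beta]$ of \cite[Section 3.3]{AT}. For a decomposition of any other finite set of integers, we first relabel the set in increasing order. The coproduct is
\[
\Delta(x)=\sum_{(A,B)}\Down_{(A,B)}(x)\qquad\text{for $x\in\cH_n$},
\]
summed over decompositions of $\{1,\ldots,n\}$ into two blocks. The terms with an empty block show that the projection $\varepsilon:\cH\to\cH_0$ is a counit.

\subsection{Hopf algebras}

A graded connected bialgebra has an antipode $S$, and $S$ reverses products \cite[Section 1.4]{GR}. Its \emph{linear characters}, the algebra homomorphisms to $\CC$, form a group under the convolution $\zeta*\xi=(\zeta\otimes\xi)\circ\Delta$, with $\zeta^{-1}=\zeta\circ S$ \cite{ABS}.

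The Hopf algebra $\NSym$ \cite{GKLLRT} is the free algebra on $H_1,H_2,\ldots$, with $\deg H_n=n$, $H_0=1$ and $\Delta(H_n)=\sum_{j=0}^nH_j\otimes H_{n-j}$.

\section{The Hopf structure on words}\label{Hopf}

Following \cite{AT}, call $(\iota,\alpha,\beta)$ a \emph{Hopf triple} if $a(\iota)=b(\iota)=1$, and write $\cH_{(\iota,\alpha,\beta)}$ for $\cH$ with $\tau=\iota$.

\subsection{Appending a letter}\label{Words}

In this subsection $(\iota,\alpha,\beta)$ is a Hopf triple and $\tau=\iota$. Let $T(V)$ be the tensor algebra, and write its simple tensors as words. Since $\iota\neq0$, we may identify $\cH$ with a subspace of $T(V)$ by
\begin{equation}\label{Append}
1\longmapsto 1,\qquad [v_1,\ldots,v_{n-1}]\longmapsto v_1\cdots v_{n-1}\,\iota.
\end{equation}
The product (\ref{Product}) is then concatenation.

For indices $i$ and $i'$, define $P_{i,i'}:V\to V$ by
\[
P_{i,i'}(v)=\begin{cases}v&\text{if $i=i'$,}\\ a(v)\,\iota&\text{if $i<i'$,}\\ b(v)\,\iota&\text{if $i>i'$.}\end{cases}
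\]
The Hopf triple condition says that
\begin{equation}\label{Fixed}
P_{i,i'}(\iota)=\iota\qquad\text{for all $i$ and $i'$.}
\end{equation}
For $v\in V$, let $v^{(i)}=1\otimes\cdots\otimes v\otimes\cdots\otimes1\in T(V)^{\otimes k}$, with $v$ in the $i$th factor.

\begin{lemma}\label{LetterByLetter}
Let $\uA=(A_1,\ldots,A_k)$ be a decomposition of $\{1,\ldots,n\}$, and choose $c(n+1)$ arbitrarily. If $v_n=\iota$, then
\begin{equation}\label{Key}
\Down_{\uA}(v_1\cdots v_n)=\prod_{j=1}^n\big(P_{c(j),c(j+1)}(v_j)\big)^{(c(j))},
\end{equation}
where the factors are multiplied in increasing order of $j$.
\end{lemma}

\begin{proof}
If $j$ is not the largest element of its block, then deflating and inflating replace $v_j$ by $P_{c(j),c(j+1)}(v_j)$. If $j$ is the largest, then (\ref{Append}) supplies an $\iota$ at the end of that block, in position $j$. For $j<n$, this $\iota$ and the scalar from deflating $v_j$ again make up $P_{c(j),c(j+1)}(v_j)$. For $j=n$, it equals $P_{c(n),c(n+1)}(v_n)$ by (\ref{Fixed}).
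\end{proof}

For example,
\[
\Down_{(\{1,2,5\},\{3,4\})}(v_1v_2v_3v_4\iota)=a(v_2)\,b(v_4)\ v_1\iota\iota\otimes v_3\iota.
\]

\subsection{Hopf compatibility}\label{Compatibility}

For a set of integers $A$, let $A_{\leq m}$ and $A_{>m}$ be its subsets of elements that are at most $m$ and greater than $m$. The compatibility identity for a decomposition $(A,B)$ of $\{1,\ldots,n\}$ and $0\leq m\leq n$ is
\begin{equation}\label{Compatible}
\Down_{(A,B)}(xy)=\Down_{(A_{\leq m},B_{\leq m})}(x)\cdot\Down_{(A_{>m},B_{>m})}(y)\qquad\text{for all $x\in\cH_m$, $y\in\cH_{n-m}$,}
\end{equation}
where the product on the right is taken in $\cH\otimes\cH$. Theorem 3.8 of \cite{AT} is the equivalence of (a) and (c) below.

\begin{theorem}\label{Main}
For $\iota,\tau,\alpha,\beta\in\scf(G)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau=\iota$ and $a(\iota)=b(\iota)=1$.
\item[(b)] The identity (\ref{Compatible}) holds for all $(A,B)$ and all $m$.
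\item[(c)] The identity (\ref{Compatible}) holds whenever $A$ and $B$ are nonempty and $m=|A|$.
\end{enumerate}
Under these conditions, $\cH$ is a graded connected Hopf algebra.
\end{theorem}

\begin{proof}
Assume (a). The cases $m=0$ and $m=n$ are trivial, so let $x=v_1\cdots v_m$ and $y=v_{m+1}\cdots v_n$ with $v_m=v_n=\iota$. Break the product (\ref{Key}) for $xy$ after its $m$th factor. The last $n-m$ factors give $\Down_{(A_{>m},B_{>m})}(y)$. The first $m$ give $\Down_{(A_{\leq m},B_{\leq m})}(x)$, because Lemma \ref{LetterByLetter} allows any value of $c(m+1)$. This proves (b), which contains (c).

Assume (c), and take $x=y=[\,]$. For $(A,B)=(\{1\},\{2\})$, the identity reads $a(\iota)\,[\,]\otimes[\,]=[\,]\otimes[\,]$, so $a(\iota)=1$. Likewise $(\{2\},\{1\})$ gives $b(\iota)=1$. For $x=[\iota]$, $y=[\,]$ and $(A,B)=(\{1,3\},\{2\})$, it now reads $[\tau]\otimes[\,]=[\iota]\otimes[\,]$. This proves (a).

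Now assume all three conditions. Concatenation is associative, and summing (\ref{Compatible}) over $(A,B)$ shows that $\Delta$ is multiplicative. For coassociativity, we claim that
\[
(\Down_{(A,B)}\otimes\id)\circ\Down_{(A\cup B,C)}=\Down_{(A,B,C)}=(\id\otimes\Down_{(B,C)})\circ\Down_{(A,B\cup C)}
\]
for every decomposition $(A,B,C)$. On either side, use (\ref{Key}) to follow a letter $v_j$ with $j<n$ through the two maps. If the first map separates $j$ from $j+1$, it replaces $v_j$ by the same multiple of $\iota$ as $\Down_{(A,B,C)}$ does, and the second map fixes this letter by (\ref{Fixed}). If not, it leaves $v_j$ unchanged and adjacent to position $j+1$, so the second map treats $v_j$ as $\Down_{(A,B,C)}$ does. The last letter is $\iota$ throughout. This proves the claim, and we sum over $(A,B,C)$. Hence $\cH$ is a graded connected bialgebra, and so a Hopf algebra.
\end{proof}

From now on, $\cH=\cH_{(\iota,\alpha,\beta)}$ for a Hopf triple.

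\subsection{Free generators}

Let $K=\ker(b)$, so that $V=\CC\iota\oplus K$.

\begin{lemma}\label{Generators}
The algebra $\cH$ is freely generated by the words $v_1\cdots v_{n-1}\iota$ with $n\geq1$ and the $v_j$ in a fixed basis of $K$. If $x=v_1\cdots v_{n-1}\iota$ with all $v_j\in K$, then
\begin{equation}\label{Deconcatenate}
\Delta(x)=1\otimes x+x\otimes1+\sum_{j=1}^{n-1}a(v_j)\ v_1\cdots v_{j-1}\iota\otimes v_{j+1}\cdots v_{n-1}\iota.
\end{equation}
\end{lemma}

\begin{proof}
Add $\iota$ to the basis of $K$. A word in these letters that ends in $\iota$ factors uniquely into the stated generators, by cutting after each $\iota$. In (\ref{Key}), any $j<n$ with $c(j)>c(j+1)$ contributes $b(v_j)=0$. So only the decompositions $(\{1,\ldots,j\},\{j+1,\ldots,n\})$ with $0\leq j\leq n$ remain in $\Delta(x)$.
\end{proof}

\section{Isomorphism types}\label{Types}

By Lemma \ref{Generators}, the Hopf algebra $\cH$ depends only on $K$ and the restriction of $a$ to $K$. Since $a(\iota)=b(\iota)$, this restriction is zero if and only if $\alpha=\beta$.

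\subsection{$\NSym$ and higher dimensions}\label{Classification}

\begin{theorem}\label{IsoTypes}
Let $d=\dim\scf(G)$.
\begin{enumerate}
\item[(a)] If $d=2$, then $\cH_{(\iota,\alpha,\beta)}\cong\NSym$ for every Hopf triple.
\item[(b)] For each $d\geq3$, there are exactly two isomorphism types: a cocommutative one, which occurs when $\alpha=\beta$, and a noncocommutative one, which occurs when $\alpha\neq\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $K=\CC\kappa$, so that the words $h_n=\kappa^{n-1}\iota$ generate $\cH$ freely. If $\alpha\neq\beta$, scale $\kappa$ so that $a(\kappa)=1$. Then $h_n\mapsto H_n$ is an isomorphism by (\ref{Deconcatenate}).

If $\alpha=\beta$, then each $h_n$ is primitive. The coproduct of $H(t)=\sum_{n\geq0} H_nt^n$ is the product of the commuting series $H(t)\otimes1$ and $1\otimes H(t)$, so the coefficients $p_n$ of $\log H(t)$ are primitive, as in \cite{GKLLRT}. Since $p_n-H_n$ is a polynomial in $H_1,\ldots,H_{n-1}$, the $p_n$ generate $\NSym$ freely. Thus $h_n\mapsto p_n$ is an isomorphism.

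(b) Any two nonzero functionals on a space of dimension $d-1$ differ by a change of basis, so there are at most two types. If $\alpha=\beta$, the generators are primitive and $\cH$ is cocommutative. Otherwise, since $\dim K\geq2$, there are nonzero $\kappa,\lambda\in K$ with $a(\kappa)=1$ and $a(\lambda)=0$. Then
\[
\Delta(\kappa\lambda\iota)=1\otimes\kappa\lambda\iota+\kappa\lambda\iota\otimes1+\iota\otimes\lambda\iota
\]
is not symmetric. Both cases occur: if $\one$ and $\reg$ are the trivial and regular characters, then $(\one,\one,\one)$ and $(\one,\one,\reg)$ are Hopf triples.
\end{proof}

\begin{remark}
Corollary 4.3(a) in the 2021 version of \cite{AT} asserts that the isomorphism type depends only on $d$. By Theorem \ref{IsoTypes}(b), this fails for $d\geq3$, for instance for the ordinary character theory of $\ZZ/3\ZZ$.
\end{remark}

\begin{runningexample}
Let $|G|>1$ and $V=\CC\one\oplus\CC\reg$, with $\iota=\reg$, $\alpha=\one$ and $\beta=(\reg-\one)/(|G|-1)$. Then $\kappa=\one$. So $H_n$ corresponds to the trivial character of $G^{n-1}$, and $H_{\mu_1}\cdots H_{\mu_\ell}$ corresponds to the permutation character induced from $G^{\mu_1-1}\times\cdots\times G^{\mu_\ell-1}$.
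\end{runningexample}

\subsection{Free cocommutative Hopf algebras}

The next result is \cite[Theorem 4.2]{AT}, where it is deduced from the Milnor--Moore theorem; see \cite{AGGSZ} for its history and applications. It is not used elsewhere in this paper. The proof below is the classical argument with the first Eulerian idempotent \cite{Pa,Re}, and we claim no novelty for it.

\begin{theorem}
Two graded connected cocommutative Hopf algebras over $\CC$, each finite dimensional in every degree and free on homogeneous generators, are isomorphic as graded Hopf algebras if and only if their graded dimensions agree.
\end{theorem}

\begin{proof}
Let $\cL$ be such a Hopf algebra. Regard $\varepsilon$ as a map $\cL\to\cL$, and put $J=\id-\varepsilon$. The convolution power $J^{*r}$ vanishes on $\cL_n$ for $r>n$. So in each degree, $\id^{*k}=\sum_r\binom{k}{r}J^{*r}$ is a polynomial in $k$, with constant term $\varepsilon$ and linear coefficient
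\[
e=\sum_{r\geq1}\frac{(-1)^{r-1}}{r}J^{*r}.
\]
Cocommutativity gives $\Delta\circ\id^{*k}=(\id^{*k}\otimes\id^{*k})\circ\Delta$ for all $k\geq 0$. Comparing coefficients of $k$ shows that $e$ takes primitive values. If $f$ is a homogeneous free generator, then $e(f)-f$ is a sum of products of elements of lower degree. The algebra endomorphism $f\mapsto e(f)$ is therefore onto, by induction on degree, and so bijective.

Thus $\cL$ is free on homogeneous primitives, and is determined by the number $g_n$ of them in each degree $n$. These numbers determine, and are determined by, the series $\sum_n\dim(\cL_n)t^n=(1-\sum_ng_nt^n)^{-1}$.
\end{proof}

\section{Combinatorial Hopf algebras}\label{CHA}

Let $x=[v_1,\ldots,v_{n-1}]$, and let $\mu=(\mu_1,\ldots,\mu_\ell)\vDash n$ be an integer composition, with partial sums $0=s_0<s_1<\cdots<s_\ell=n$. Cutting $x$ at the positions $s_1,\ldots,s_{\ell-1}$ leaves the \emph{pieces}
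\[
x^\mu_i=[v_{s_{i-1}+1},\ldots,v_{s_i-1}]\in\cH_{\mu_i}\qquad\text{for $1\leq i\leq\ell$}.
\]
For a linear functional $f$ on $V$, put $f_\mu(x)=f(v_{s_1})\cdots f(v_{s_{\ell-1}})$. In each sum over $\mu$ below, $\ell$ is the length of $\mu$.

\subsection{Antipode}\label{Antipode}

Write $\overline{v}=v-a(v)\iota$ and $\overline{x}=[\overline{v}_1,\ldots,\overline{v}_{n-1}]$.

\begin{theorem}\label{AntipodeFormula}
For all $v_1,\ldots,v_{n-1}\in V$,
\[
S(x)=\sum_{\mu\vDash n}(-1)^{\ell}\,b_\mu(x)\ \overline{x^\mu_\ell}\cdots\overline{x^\mu_2}\ \overline{x^\mu_1}.
\]
\end{theorem}

\begin{proof}
First suppose that all $v_j\in K$. We show that $S(x)=-\overline{x}$ by induction on $n$. Apply $S\otimes\id$ to (\ref{Deconcatenate}) and multiply, to get
\[
0=x+S(x)-\sum_{j=1}^{n-1}\overline{v}_1\cdots\overline{v}_{j-1}\,\big(a(v_j)\iota\big)\,v_{j+1}\cdots v_{n-1}\iota.
\]
Since $a(v_j)\iota=v_j-\overline{v}_j$, the sum telescopes to $x-\overline{x}$, as required.

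In general, write $v_j=w_j+b(v_j)\iota$ with $w_j\in K$, and let $y=[w_1,\ldots,w_{n-1}]$. Expanding each letter gives
\[
x=\sum_{\mu\vDash n}b_\mu(x)\ y^\mu_1\cdots y^\mu_\ell.
\]
Now apply $S$, which reverses products. By the first part, $S(y^\mu_i)=-\overline{y^\mu_i}$, and this equals $-\overline{x^\mu_i}$ because $\overline{\iota}=0$.
\end{proof}

\begin{runningexample}
Here $\overline{\one}=\one-\reg$, so $S(h_n)=(-1)^n[\reg-\one,\ldots,\reg-\one]$ is a supercharacter up to sign.
\end{runningexample}

\subsection{Character groups}\label{Characters}

In \cite[Theorem 5.2]{AT}, a linear character is recorded by the sequence of superclass functions that represent it on the spaces $\cH_n$. Pairing the formulas there with $x$ gives the following equivalent statement.

\begin{theorem}
Let $\zeta$ and $\xi$ be linear characters of $\cH$. Then
\begin{enumerate}
\item[(a)] $\displaystyle(\zeta*\xi)(x)=\sum_{\mu\vDash n}\Big(\zeta(x^\mu_1)\,a(v_{s_1})\,\xi(x^\mu_2)\,b(v_{s_2})\cdots\ +\ \xi(x^\mu_1)\,b(v_{s_1})\,\zeta(x^\mu_2)\,a(v_{s_2})\cdots\Big)$,

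where each product continues periodically and ends with the factor for $x^\mu_\ell$.
\item[(b)] $\displaystyle\zeta^{-1}(x)=\sum_{\mu\vDash n}(-1)^\ell\,(a+b)_\mu(x)\ \zeta(x^\mu_1)\cdots\zeta(x^\mu_\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A decomposition $(A,B)$ is determined by the block containing $1$ and by the composition $\mu$ that lists the lengths of the maximal intervals on which $c$ is constant. By (\ref{Key}), $\Down_{(A,B)}$ sends the pieces $x^\mu_i$ alternately to the two tensor factors. There is a scalar $a(v_{s_i})$ for each passage from $A$ to $B$, and a scalar $b(v_{s_i})$ for each passage back. Apply $\zeta\otimes\xi$ and sum.

(b) In Theorem \ref{AntipodeFormula}, expand every letter $\overline{v}_j=v_j-a(v_j)\iota$. A term of $-S(x)$ then comes from one of three choices at each $j<n$: no cut, a cut of weight $-a(v_j)$, or a cut of weight $-b(v_j)$. The term is the product of these weights and of the resulting pieces of $x$, in some order. Applying $\zeta$ forgets the order, so in $\zeta^{-1}(x)=\zeta(S(x))$ the two kinds of cut combine into one of weight $-(a+b)(v_j)$.
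\end{proof}

\end{document}
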